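\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\EE}{\mathbb E}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cN}{\mathcal N}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Imm}{\operatorname{Im}}

\begin{document}
\title{The number of TAP solutions in spin glasses of large connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bray and Moore computed the average number of solutions of the TAP equations of the Sherrington--Kirkpatrick model. We prove that their formula holds, at every temperature, for every Ising spin glass in which each spin has many weak couplings of the same total variance. This includes the nearest-neighbor Edwards--Anderson model as the dimension tends to infinity, Kac models, and all regular graphs of large degree. The couplings may have any law with exponential tails. All solutions are counted, in a small random field that is removed at the end. The main step is to show that solutions whose overlap varies in space never increase the exponent.
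\end{abstract}

\section{Introduction}

At low temperature the TAP equations \cite{TAP} of the Sherrington--Kirkpatrick (SK) model have, on average, about $\exp(N\Sigma)$ solutions. The \emph{annealed complexity} $\Sigma$ was computed by Bray and Moore \cite{BM}. Parisi's lectures \cite{Parisi} explain this computation and the breaking of supersymmetry that goes with it \cite{ABM}. They ask for a rigorous treatment, and they propose counting the solutions of TAP-like equations in short-range models.

To our knowledge the rigorous results on TAP complexity all concern infinite-range models with Gaussian couplings. Fan, Mei and Montanari \cite{FMM} proved an upper bound. Belius, Concetti and Genovese \cite{BCG} computed the determinant that enters the count. Boursier \cite{Bou} obtained supersymmetric formulae for a generalized TAP free energy. Three related problems have been taken further.
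\begin{itemize}
\item At zero temperature one counts configurations that are stable under one spin flip. There are expansions in the inverse connectivity \cite{TE}, and rigorous mean-field results; see \cite{MW} and the references there.
\item The free energy converges to its SK value in the Kac limit \cite{FT} and in high dimension; see \cite{MMP} and the references there.
\item For spherical $p$-spin models the annealed complexity is unchanged by non-Gaussian couplings that have a Gaussian component and suitable tails \cite{CLS}; see also \cite{KM}.
\end{itemize}

Here we count TAP solutions at positive temperature in an arbitrary geometry of large connectivity. The new difficulty is that the overlap can vary from place to place. It can be staggered on a bipartite lattice, or slowly modulated on a torus. The count then involves a maximization over all profiles, and the function to be maximized is not concave. We show that the uniform profile always wins.

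Section 2 states the result. Section 3 studies the one-site integral of Bray and Moore, and Section 4 derives the inequality that excludes non-uniform profiles. Section 5 evaluates the two factors of the Kac--Rice formula. Sections 6 and 7 prove the upper and lower bounds, and Section 8 lists what remains open.

\section{The TAP equations and the result}

Let $S=(s_{ij})$ be a symmetric $N\times N$ matrix with
\[
s_{ii}=0,\qquad 0\le s_{ij}\le 1/z,\qquad \sum_j s_{ij}=1 .
\]
The couplings are $J_{ij}=J_{ji}=\sqrt{s_{ij}}\,X_{ij}$. The $X_{ij}$, $i<j$, are independent, with mean zero, variance one and $\EE e^{c_0|X_{ij}|}\le2$ for a fixed $c_0>0$. On a $z$-regular graph one takes $s_{ij}=1/z$ on the edges. The SK model has $z=N-1$, and the Edwards--Anderson model on a $D$-dimensional torus has $z=2D$.

Throughout, $m=\tanh h$ and $g=1-m^2$, and products of vectors are taken componentwise. The TAP equations are
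\begin{equation}\label{tap}
F_i(h)\equiv h_i+\beta^2m_i(Sg)_i-\beta(Jm)_i=b_i .
\end{equation}
In the reaction term $J_{ij}^2$ has been replaced by its mean, as usual; for $X_{ij}=\pm1$ this changes nothing. The $b_i$ are small independent random fields. Each is a standard Gaussian multiplied by an independent $\sigma_i>0$, where $\sigma_i^2/\eps^2-1$ is exponential with mean one. Equivalently, $b_i$ is the sum of a Gaussian and a two-sided exponential variable, both of variance $\eps^2$. The field makes the Kac--Rice formula available for discrete couplings. Let $\cN$ be the number of solutions of \eqref{tap} in $\mathbb R^N$.

For $t>0$ and $\alpha,\lambda\ge0$ define
\begin{align}
L(t,\alpha,\lambda)&=\log\int\frac{dh}{\sqrt{2\pi t}}\exp\Big(-\frac{h^2}{2t}+\alpha(hm-tg)-\alpha^2tm^2+\lambda m^2\Big),\label{L}\\
K(t,\lambda)&=\max_{\alpha\ge0}L(t,\alpha,\lambda),\nonumber\\
\Sigma(\beta)&=\max\Big\{0,\ \sup_{0<q<1}\ \inf_{\lambda\ge0}\big[K(\beta^2q,\lambda)-\lambda q\big]\Big\}.\nonumber
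\end{align}
With $t=\beta^2q$, $\Delta=\alpha t$ and $\tilde\lambda=\lambda+\Delta-\Delta^2/2t$, the expression $L-\lambda q$ becomes
\[
-\tilde\lambda q-\Delta(1-q)-\frac{\Delta^2}{2\beta^2}
+\log\int\frac{dh}{\sqrt{2\pi t}}\exp\Big(\tilde\lambda m^2-\frac{(h-\Delta m)^2}{2t}\Big).
\]
This is the function of Bray and Moore, on the branch where their parameter $B$ vanishes.

\begin{theorem}
For every $\beta>0$ there is a constant $C(\beta)$ such that, for all small $\eps>0$,
\[
\limsup_{z\to\infty}\ \sup\Big|\frac1N\log\EE\,\cN-\Sigma(\beta)\Big|\le C(\beta)\,\eps^2 .
\]
The supremum is over all $N$, all matrices $S$ and all laws of the couplings as above. Moreover $\Sigma(\beta)>0$ if and only if $\beta>1$.
\end{theorem}

Since the estimate is uniform in $N$, the thermodynamic limit may be taken before $z\to\infty$. No condition on the overlap or on the stability of the solutions is imposed.

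\section{The one-site problem}

An even function of $h$ is called \emph{increasing} if it is non-decreasing in $|h|$. We use constantly that two increasing functions have non-negative covariance under any measure. Put $r=h/m$ and
\[
a=rg=1-\sum_{k\ge1}\frac{2m^{2k}}{4k^2-1}.
\]
Then $g\le a\le1-\frac23m^2$, and $r$, $hm$, $m^2$ and $-a-\frac23m^2$ are increasing.

For $\alpha>0$ set
\[
\Delta=\alpha t,\quad \ell=\lambda/\alpha,\quad \kappa=2(t-\Delta+\ell),\quad w=a+\kappa g,\quad Y=hm-tg-2\Delta m^2 .
\]
The normalized integrand of \eqref{L} is $\mu\propto\exp(-h^2/2t+\alpha hm+\alpha\kappa m^2/2)$. We write $E$ for its expectation, and
\[
p=Em^2,\qquad \la f\ra=E[m^2f]/p,\qquad n=\la g\ra .
\]
The covariance under $\la\cdot\ra$ is written $\la\,\cdot\,;\cdot\,\ra$. Integration by parts gives
\begin{equation}\label{ibp}
E\psi'=E\big[\psi\,\big(h/t-\alpha m(1+w)\big)\big],
\end{equation}
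and the choice $\psi=mf$ gives
\begin{equation}\label{fY}
E[fY]=p\big(t\la f'/m\ra+\Delta\la f(w-1)\ra\big).
\end{equation}
Since $\partial_\alpha L=EY$, at a critical point in $\alpha$ we have
\begin{equation}\label{ward}
\la w\ra=1,\qquad \kappa n=1-\la a\ra,\qquad E[hm]=p\la r\ra=t(1-p)+2\Delta p .
\end{equation}
In particular $\kappa>0$, so $-w$ is increasing. The three functionals
\[
c(f)=\la f\ra-Ef,\qquad W(f)=\la -w;f\ra,\qquad R(f)=\la r;f\ra
\]
are therefore non-negative on increasing $f$. From $Y/m^2=r-t/m^2+{\rm const}$ we get $E[fY]=pR(f)+tc(f)$. Comparison with \eqref{fY} yields
\begin{equation}\label{three}
\frac{c(f)}p+\alpha W(f)+\frac{R(f)}t=\la f'/m\ra,\qquad c(Y)=2tn-\Delta W(m^2)>0 .
\end{equation}

The critical point is unique. Indeed $Y=hm+\kappa m^2/2-(\Delta+\ell)m^2-t$, so that $\la Y'/m\ra=2-2(\Delta+\ell)n$. By \eqref{fY} and \eqref{three}, at any critical point with $\alpha>0$,
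\[
\partial_\alpha^2L=EY^2-2tp=-p(\Delta+\ell)c(Y)-\Delta p\,W(hm+\kappa m^2/2)<0 .
\]
Also $L\to-\infty$ as $\alpha\to\infty$, and $L$ increases near $\alpha=0$. For $\lambda>0$ its slope there is $2\lambda tE[m^2g]$. For $\lambda=0$ the slope vanishes, and the second derivative $t(tEg^2-p)$ is positive by the Gaussian Poincar\'e inequality.

Hence the maximizer $\alpha(t,\lambda)$ is positive and smooth, $K>0$, and $P(t,\lambda)=\partial_\lambda K=p$ satisfies $\partial_\lambda P>0$. From now on $\alpha$ is this maximizer. We put $\theta=W(-a)>0$ and $K_t=\partial_tK$.

\begin{lemma}\label{one}
(a) $tEg^2<p$.

(b) $2tK_t=p\,(2\lambda\la a\ra+\alpha\Delta\theta)$.

(c) $\theta\le\kappa n$. If $\kappa\le5t$, then $\theta\le\frac35\kappa n\le\la wm^2\ra$.

(d) If $\alpha\ge1/2$, then $\ell>\Delta$ and $\lambda>p/4$.

(e) If $tK_t\ge\lambda p$, then $\lambda<p/4$.
\end{lemma}

\begin{proof}
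(a) Taking $f=g$ in \eqref{fY} gives $tEg^2/p=1-2\ell n-\Delta W(m^2)$.

(b) Differentiating \eqref{L},
\begin{equation}\label{Kt}
2tK_t=Eh^2/t-1-2\Delta(1-p)-2\alpha\Delta p .
\end{equation}
By \eqref{ibp} with $\psi=h$, this equals $\alpha E[hmw]-\Delta(1-p)$. Since $ma'=g-2a+ag$, equation \eqref{fY} with $f=a$ gives
\[
E[hma]=t(1-p)-2(t-\Delta)p\la a\ra+\Delta p\theta .
\]
Add $\kappa E[hmg]=\kappa p\la a\ra$ to obtain $E[hmw]$, and (b) follows.

(c) We have $\theta=\la aw\ra-\la a\ra\le\kappa n-\frac23\la wm^2\ra$. With $\psi=m^3g$, equation \eqref{ibp} gives $3tn\le\la g(hm+5tm^2)\ra$. If $\kappa\le5t$, it follows that $\la wm^2\ra=\la g(hm+\kappa m^2)\ra\ge\frac35\kappa n$.

(d) Take $\psi=m^2(1-a)/h$, for which $\psi'=2m^2g-m^2(1-a)^2/h^2$. Then \eqref{ibp} reads
\[
(\kappa/t-2)\,n=\Big\la\frac{1-a}{h^2}\big[\alpha hm(1+w)-(1-a)\big]\Big\ra .
\]
Now $hm(1+a)\ge2(1-a)$. To see this, note that $hm(m+hg)-2(m-hg)$ vanishes at $0$, and its derivative is $m^2+h^2g(1-3m^2)\ge m^2(1-2h^2g)\ge0$. So $\alpha\ge1/2$ implies $\kappa>2t$, that is, $\ell>\Delta$. It also implies $p\le E[hm]\le2\Delta$. Hence $\lambda>\alpha\Delta\ge p/4$.

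(e) By (b) the hypothesis reads $2\lambda\kappa n\le\alpha\Delta\theta$. Thus $\ell\le\Delta/2$, so $\alpha<1/2$ and $\kappa\le2t$. By (c) and (b), $\lambda\le\frac3{10}\alpha^2t$ and $2tK_t\le\frac35\alpha^2tp$. Insert \eqref{ward} and \eqref{Kt} in the inequality $(E[hm])^2\le pEh^2$:
\[
t\big[(1-p)^2+2\alpha p(1-p)+2\alpha^2p^2\big]\le p(1+2tK_t)\le p+\tfrac35\alpha^2tp^2 .
\]
As $\alpha<1/2$, this gives $\alpha^2t\,[4(1-p)+\frac75p^2]\le p$. Hence $\alpha^2t\le\frac57p$ and $\lambda\le\frac3{14}p$.
\end{proof}

\section{Why the overlap stays uniform}

A site responds to the variance $t$ of its field by an overlap $P(t,\lambda)$. We first show that this response is increasing and sublinear, although $\alpha$ readjusts as $t$ changes.

\begin{lemma}\label{response}
If $\lambda\le P(t,\lambda)/4$, then $0\le t\,\partial_tP\le P$.
\end{lemma}

\begin{proof}
By Lemma \ref{one}(d), $\alpha<1/2$. So $Y$ is increasing and $\kappa\ge t\ge2\Delta$. A dot denotes $t\partial_t$ at fixed $\lambda$. Up to a constant, the variation of $\log\mu$ is
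\[
D=V+\dot\alpha Y,\qquad V=h^2/2t+\Delta(1-\alpha)m^2 .
\]
Then $\dot p=p\,c(D)$, and we must show $0\le c(D)\le1$. Differentiating $\la w\ra=1$ gives
\begin{equation}\label{WD}
W(D)=n\dot\kappa=2n\big[t-\Delta-\dot\alpha(t+\ell/\alpha)\big].
\end{equation}

\medskip\noindent\emph{The inequality $c(D)\le1$.} By \eqref{three} and \eqref{WD},
\[
c(D)=1-p+p\,\big(2\alpha+2\dot\alpha-R(D)/t\big).
\]
Suppose $c(D)>1$, so that $2\dot\alpha>1-2\alpha+R(D)/t$. Since $R(Y)<2t$ by \eqref{three}, this forces $\dot\alpha>0$. Then $R(D)\ge0$ and $\dot\alpha>\frac12-\alpha$. Put
\[
k=r-w/n,\qquad D_0=h^2/2t+(\tfrac12-\alpha)hm+t(\tfrac12-\alpha+\alpha^2)m^2 .
\]
Up to a constant $D_0=V+(\frac12-\alpha)Y$, so $D-D_0$ is increasing. Using \eqref{WD},
\begin{equation}\label{small}
\la k;D_0\ra\le R(D)+W(D)/n<t-(1-2\alpha)\ell/\alpha .
\end{equation}
The left side is at least $tW(m^2)/4n$, so $W(m^2)<4n$.

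We now bound $\la k;D_0\ra$ from below. Let $Z=hm-3tg-\Delta m^2(1+w)$. Equation \eqref{ibp} with $\psi=m^3f$ gives $\la Z\ra=0$ and $\la Z;f\ra=t\la mf'\ra$. Using $\la Z\ra=0$ to eliminate $\la hm\ra$,
\begin{align*}
\la mD_0'\ra&=3n+\tfrac12\la m^2(1+a)\ra+(t+2\lambda)\la m^2g\ra\\
&\ge1+2n-\tfrac12W(m^2)-(1-2\alpha)\ell n ,
\end{align*}
because $t+2\lambda\ge\kappa/2-(1-2\alpha)\ell$. Next,
\[
k-Z=a-(1/n-\Delta)w+3tg+\Delta m^2-\Delta gw .
\]
From \eqref{ward} and $a\ge g$ we have $1/n-\Delta\ge1+\kappa/2$. Since $t\le\kappa$, the function $k-Z+(\frac53\kappa-\frac12\kappa^2)m^2$ is increasing. As $tn\le1\le1/\alpha$, comparison with \eqref{small} gives
\[
t\big(2n-\tfrac12W(m^2)\big)<\big(\tfrac53\kappa-\tfrac12\kappa^2\big)\la m^2;D_0\ra .
\]
The left side is positive, so $\kappa<10/3$. The function $nk-(\kappa+\frac23)m^2$ is increasing, so \eqref{small} gives $\la m^2;D_0\ra<nt/(\kappa+\frac23)$. Also $W(m^2)=\la gw\ra-n\le\kappa n$. We arrive at
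\[
(2-\tfrac12\kappa)(\kappa+\tfrac23)<\tfrac53\kappa-\tfrac12\kappa^2,
\]
that is, $\frac43<0$. This contradiction proves $c(D)\le1$.

\medskip\noindent\emph{The inequality $c(D)\ge0$.} Define
\[
U=2(t+\ell)n=1-\la a\ra+2\Delta n,\qquad Q=\frac{(h-\Delta m)^2+\Delta^2m^2}{2t}.
\]
Since $\la a\ra\le\la r\ra n$, equation \eqref{ward} gives $U\ge1-U(1-p)/2p$. Hence
\begin{equation}\label{U}
U\ge 2p/(1+p)\ge p .
\end{equation}
We also use $\Xi(f)=c(f)/(1-p)-W(f)$. It satisfies
\[
p\,\Xi(f)=E[m^2g\tilde\chi f],\qquad \tilde\chi=r+\kappa-\frac{p}{(1-p)m^2}.
\]
The function $\tilde\chi$ is increasing and $\Xi(1)=0$, so $\Xi(f)\ge0$ for increasing $f$. Equation \eqref{ibp} with $\psi=mgf$ gives
\[
E[mgf']=E[m^2g\chi f],\qquad \chi=r/t-\alpha(1+w)+3-1/m^2 .
\]
With $\rho=\max\{t,p/(1-p)\}$, the function $\rho\chi-\tilde\chi$ is increasing. Therefore $\Xi(hm)\le\rho\la g(1+a)\ra\le2\rho n$. Using $n\le1-p$ and \eqref{U},
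\begin{equation}\label{Xi}
\alpha\,\Xi(hm)\le\rho n\le U .
\end{equation}

We claim that
\begin{equation}\label{WQ}
W(Q)-c(Q)\le U .
\end{equation}
Suppose first $\Delta\le1$. Then $Q$ is increasing, because
\[
tQ'/m=r(1-\Delta g)-\Delta+2\Delta^2g\ge1-\Delta-\Delta g+2\Delta^2g\ge0 .
\]
So $c(Q)\ge(1-p)W(Q)$. By \eqref{three},
\[
(1-p+\alpha p)W(Q)\le p\la Q'/m\ra=1-p+\alpha pU .
\]
Thus $W(Q)-c(Q)\le pW(Q)\le p\max\{1,U\}\le U$.

Suppose now $\Delta>1$. Then $t>2$ and $\ell\le t/4$, so $\kappa\le5t$. By \eqref{Kt}, $EQ=\frac12+tK_t$. Since $Q\ge\alpha\Delta m^2/2$, Lemma \ref{one}(b,c) gives
\[
W(Q)-c(Q)=EQ-\la wQ\ra\le\tfrac12+\lambda p\le\tfrac12+\tfrac14p^2 .
\]
The density of $\mu$ relative to the Gaussian of variance $t$ is increasing. Hence $1-p\le2/\sqrt{2\pi t}$, and $p>2/5$. The concave function $2p/(1+p)-\frac12-\frac14p^2$ is positive at $2/5$ and at $1$, so \eqref{U} proves \eqref{WQ}.

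Finally write $D=Q+xY$ up to a constant, with $x=\alpha+\dot\alpha$. Equation \eqref{WD} becomes
\[
W(Q)+xW(Y)=W(D)=U-2xn(t+\ell/\alpha).
\]
There are three cases.
\begin{itemize}
\item If $x\ge\alpha$, then $D$ is increasing and $c(D)\ge0$.
\item If $x\le0$, then $W(Q)-U\ge2|x|tn\ge|x|c(Y)$. So $c(D)\ge c(Q)-W(Q)+U\ge0$.
\item If $0<x<\alpha$, then $D+(\alpha-x)hm$ is increasing and $W(D)\ge(1-x/\alpha)U$. By \eqref{Xi},
\[
\frac{c(D)}{1-p}=W(D)+\Xi(D)\ge(1-x/\alpha)\big(U-\alpha\,\Xi(hm)\big)\ge0 .\qedhere
\]
\end{itemize}
\end{proof}

For $0\le p\le1$ and $t>0$ let
\[
\Psi(p,t)=\min_{0\le\lambda\le1/4}\big[K(t,\lambda)-\lambda p\big].
\]
The minimizer $\lambda(p,t)$ is locally Lipschitz, and $\partial_p\Psi=-\lambda(p,t)$, $\partial_t\Psi=K_t$. The function $\Psi$ will bound the contribution of a site with overlap $p$ and field variance $t$.

\begin{lemma}\label{diagonal}
$\Sigma(\beta)=\sup_{0<q\le1}\Psi(q,\beta^2q)$, and this is positive exactly when $\beta>1$. In that case there are $q\in(0,1)$ and $\lambda>0$ such that, with $t=\beta^2q$,
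\[
P(t,\lambda)=q,\qquad \Sigma=K(t,\lambda)-\lambda q,\qquad \beta^2Eg^2<1 .
\]
\end{lemma}

\begin{proof}
Since $\Psi(q,\beta^2q)\ge-q/4$, the supremum is non-negative, and hence at least $\Sigma$. At $\lambda=0$ we have $\alpha<1/2$, so $K(t,0)\le-\frac12\log(1-t)$ for $t<1$. Thus $\Psi(q,\beta^2q)\to0$ as $q\to0$, and a positive supremum is attained at some $q\in(0,1]$. There the left derivative $\beta^2K_t-\lambda$ is non-negative.

If $\lambda=0$, then $q\le P(t,0)<1$ and the derivative is strictly positive by Lemma \ref{one}(b), which is impossible. So $\lambda>0$, $P\le q$ and $tK_t\ge\lambda P$. Lemma \ref{one}(e) gives $\lambda<P/4$. The minimum over $\lambda$ is therefore interior, so $P=q$ and the supremum equals $\Sigma$. Lemma \ref{one}(a) gives $\beta^2Eg^2<1$. Since $\alpha<1/2$, we have $q\le E[hm]<t$, so $\beta>1$.

Conversely, let $\beta>1$ and let $q$ be small. Then $P(\beta^2q,0)>q$, by comparison with the Gaussian measure. Hence $\Psi(q,\beta^2q)=K(\beta^2q,0)>0$.
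\end{proof}

The last inequality of the lemma is Plefka's stability condition \cite{Plefka}. We now come to the central estimate.

\begin{lemma}\label{convex}
There is a convex function $\varphi$ on $[0,\infty)$, with $0\le\varphi'\le1/4$, such that
\[
\Psi(p,\beta^2q)\le\Sigma(\beta)+\varphi(q)-\varphi(p)\qquad(0\le p\le1,\ q>0).
\]
\end{lemma}

\begin{proof}
Let $\hat\lambda(p,t)=\min\{\lambda(p,t),p/4\}$. Define $\varphi'(x)=\hat\lambda(x,\beta^2x)$ for $x\le1$ and $\varphi'(x)=1/4$ for $x\ge1$. Wherever $0<\lambda(p,t)<p/4$ we have $P=p$, and Lemma \ref{response} gives
\[
\partial_t\lambda=-\frac{\partial_tP}{\partial_\lambda P}\le0,\qquad
\frac{d}{dx}\lambda(x,\beta^2x)=\frac{1-t\,\partial_tP/P}{\partial_\lambda P}\ge0 .
\]
Elsewhere $\hat\lambda$ equals $0$ or $p/4$. So $\hat\lambda$ is non-increasing in $t$, and $\varphi$ is convex.

Put $\Phi(p,q)=\Psi(p,\beta^2q)+\varphi(p)-\varphi(q)$. Then $\partial_p\Phi=\varphi'(p)-\lambda(p,\beta^2q)$, which is non-positive for $p\ge q$. In that region $\Phi(p,q)\le\Phi(q,q)\le\Sigma$.

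Suppose that $\Phi>\Sigma$ somewhere in a region $p\le q\le q_0$. There $\Phi\le K(\beta^2q,0)$, which vanishes as $q\to0$, so the maximum is attained. Take a maximizer with the largest $p$. It has $p<q$. Let $\lambda=\lambda(p,\beta^2q)$.
\begin{itemize}
\item If $\lambda>p/4$, then $p>0$ and $\partial_p\Phi<0$. Decreasing $p$ increases $\Phi$.
\item If $\lambda=p/4>0$, then $P\le p$, and Lemma \ref{one}(e) gives $tK_t<\lambda p$. So $\beta^2K_t<\lambda\le\varphi'(p)\le\varphi'(q)$. Decreasing $q$ increases $\Phi$.
\item Otherwise $p<1$, and for $x$ slightly above $p$ we have $\lambda(x,\beta^2q)=\hat\lambda(x,\beta^2q)\le\varphi'(x)$. Then $p$ can be increased without decreasing $\Phi$.
\end{itemize}
Each case contradicts the choice of the maximizer.
\end{proof}

On the graph $q_i$ will be $(Sp)_i$, and Jensen's inequality gives $\sum_i\varphi(q_i)\le\sum_i\varphi(p_i)$. The terms containing $\varphi$ then drop out, whatever the geometry. A different convexity property plays a similar role for the free energy of balanced multi-species models \cite{CIM}.

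\section{The direct approach: density and determinant}

From now on $o(N)$ denotes a quantity whose ratio to $N$ vanishes as $z\to\infty$. This is uniform in $N$, $S$, the laws of the couplings, $h$ and $\sigma$, with the other parameters fixed. Constants may depend on $\beta$, $\eps$ and $c_0$. We write $M=\diag(m)$ and $G=\diag(g)$, and $\|\cdot\|_{\rm F}$ is the Frobenius norm.

Let $\rho$ be the joint density of the fields. The area formula gives
\begin{equation}\label{KR}
\EE\,\cN=\int dh\ \EE\big[\rho(F(h))\,|\det F'(h)|\big].
\end{equation}
The density of one field is a Gaussian convolved with a two-sided exponential. It therefore decays exponentially, and its logarithm has three bounded derivatives.

We need two elementary facts about the couplings. First, let $|x_i|\le1$, let $\tau$ be fixed and let $z$ be large. A sum over the signs of the components of $Jx$ gives
\begin{equation}\label{tail}
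\EE\exp(\tau\|Jx\|_1)\le2^Ne^{C\tau^2N}.
\end{equation}

The second is Lindeberg's replacement argument (see \cite{Cha}). Suppose that the $k$-th derivative of $f$ in $X_{ij}$ is at most $Cs_{ij}^{k/2}$ in absolute value, for $k=1,2,3$. By Taylor's formula, replacing $X_{ij}$ by a Gaussian multiplies $\EE e^f$ by $1+O(s_{ij}^{3/2})$. Since $\sum s_{ij}^{3/2}\le N/\sqrt z$, replacing all of them changes $\log\EE e^f$ by $o(N)$.

\subsection*{The density}

Let $Z(h)=\EE\rho(F(h))$. By the replacement argument, $Z=e^{o(N)}\EE_\sigma Z_\sigma$. Here $Z_\sigma(h)$ is the centered Gaussian density with covariance $\cC$, evaluated at $y$, where
\[
y=h+\beta^2m\,Sg,\qquad \cC=\diag(t_i)+\beta^2MSM,\qquad t_i=\beta^2(Sm^2)_i+\sigma_i^2 .
\]
Normalize $\cC$ to have unit diagonal. Its eigenvalues are then at least $\eps^2/(\beta^2+\eps^2)$, and its off-diagonal part has squared Frobenius norm $O(N/z)$. Hence $\log\det\cC=\sum\log t_i+o(N)$. For every vector $v$ it follows that
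\begin{equation}\label{dens}
\log Z_\sigma\le-\tfrac12\sum_i\log2\pi t_i-v\cdot y+\tfrac12v\cdot\cC v+o(N).
\end{equation}

\subsection*{The determinant}

We have $\det F'=\det(A-2\beta^2G^{1/2}MSMG^{1/2})$, where
\[
A=I+\beta^2\diag(g\,Sg)-\beta G^{1/2}JG^{1/2}.
\]
The second term has squared Frobenius norm $O(N/z)$. Such terms are removed with the inequality
\begin{equation}\label{pert}
\log|\det(X+\cE)|\le\log|\det(X+i\eta)|+\sqrt N\,\|\cE\|_{\rm F}/\eta\qquad(\Imm X\ge0,\ \eta>0).
\end{equation}
It holds because $\frac12\log\det(X^*X+\eta^2)$ is $\sqrt N/\eta$-Lipschitz in $X$, and $X^*X+\eta^2\le(X+i\eta)^*(X+i\eta)$.

Define
\[
\Gamma(h)=\min_{0<u\le g}\Big\{\sum_i\Big(\frac{u_i}{g_i}-1-\log\frac{u_i}{g_i}\Big)
+\frac{\beta^2}2\big[g\cdot Sg-(g-u)\cdot S(g-u)\big]\Big\}.
\]
The next lemma is a version, for a general variance profile, of the SK estimates in \cite{FMM,BCG}. It follows the method of \cite{BBM}.

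\begin{lemma}\label{det}
Fix $\eta>0$ and $\tau\in\mathbb R$. Uniformly over diagonal matrices $0\le\Omega\le I$,
\[
\log\EE|\det(A+\Omega+i\eta)|^\tau=\tau\tilde\Gamma+o(N),
\]
for a number $\tilde\Gamma$ with $\Gamma(h)\le\tilde\Gamma\le\Gamma(h)+\operatorname{tr}\Omega+\eta N$.
\end{lemma}

\begin{proof}
The replacement argument applies to $f=\tau\log|\det(A+\Omega+i\eta)|$, so we may take Gaussian couplings. The squared gradient of $f$ is $O(N/z)$. By Gaussian concentration, $\log\EE e^f=\EE f+o(N)$.

Put $T=\beta^2GSG$ and $d_i=1+(T\mathbf1)_i+\Omega_{ii}$, and consider the equations
\begin{equation}\label{dyson}
x_i=\big(d_i+\zeta-(Tx)_i\big)^{-1}.
\end{equation}
For non-real $\zeta$ they have a unique solution with $\Imm x_i\,\Imm\zeta<0$. Each $x_i$ is the Stieltjes transform of a probability measure, with uniformly bounded support \cite[Theorem 2.1]{AEK}. Write $N^{-1}\sum x_i=\int\nu(d\xi)/(\xi+\zeta)$.

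Let $\mathcal G=(A+\Omega+\zeta)^{-1}$. Gaussian integration by parts gives
\[
(d_i+\zeta)\,\EE\mathcal G_{ii}-\sum_jT_{ij}\,\EE\big[\mathcal G_{ii}\mathcal G_{jj}+\mathcal G_{ij}^2\big]=1 .
\]
Both $\sum_jT_{ij}|\mathcal G_{ij}|^2$ and, by the Poincar\'e inequality, the variance of $\mathcal G_{ii}$ are $O(1/z)$. So $\EE\mathcal G_{ii}$ solves \eqref{dyson} up to $O(1/z)$. For $|\Imm\zeta|>2\beta$ the right side of \eqref{dyson} is a contraction, so $\EE\mathcal G_{ii}=x_i+O(1/z)$. The mean spectral measure has a bounded second moment. By compactness, $\EE f=\tau\tilde\Gamma+o(N)$ with $\tilde\Gamma=N\int\log|\xi+i\eta|\,d\nu$.

For $\operatorname{Re}\zeta>0$ the right side of \eqref{dyson} maps the unit polydisc into the polydisc of radius $1/(1+\operatorname{Re}\zeta)$. By the Earle--Hamilton theorem it has a unique fixed point there, which is holomorphic in $\zeta$. This continues the Stieltjes transform to the right half-plane, so $\nu$ is supported on $[0,\infty)$.

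For real $\zeta>0$, minimize
\[
\sum_i\big[(d_i+\zeta)x_i-1-\log x_i\big]-\tfrac12x\cdot Tx
\]
over $(0,1]^N$. The derivative in $x_i$ is positive at $x_i=1$, so the minimizer is interior and solves \eqref{dyson}. The minimum and $N\int\log(\xi+\zeta)\,d\nu$ thus have the same derivative in $\zeta$, and they agree as $\zeta\to\infty$. Hence they are equal.

With $x=u/g$, the function just minimized is the one that defines $\Gamma$, plus $\sum(\Omega_{ii}+\zeta)x_i$. The bounds on $\tilde\Gamma$ follow from $\xi\le|\xi+i\eta|\le\xi+\eta$.
\end{proof}

\section{An explicit computation: the upper bound}

Insert \eqref{pert} in \eqref{KR}, and separate the event $|\det(A+i\eta)|>e^{\Gamma+2\eta N}$. By \eqref{tail},
\[
\big(\EE\rho(F(h))^2\big)^{1/2}\le C^Ne^{-\|h\|_1/C}.
\]
Also $\Gamma\le\beta^2N/2$. The Cauchy--Schwarz inequality and Lemma \ref{det}, with $\tau$ large, show that this event contributes at most one. Thus
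\begin{equation}\label{up}
\EE\,\cN\le1+e^{2\eta N+o(N)}\,\EE_\sigma\int e^{\Gamma}Z_\sigma\,dh .
\end{equation}
Fix $\sigma$. For any $v$ and any $0<u\le g$, put $\xi=mv-g$. Then \eqref{dens} gives
\begin{align}
\Gamma+\log Z_\sigma\le{}&\sum_i\Big[-v_ih_i+\tfrac12t_iv_i^2-\tfrac12\log2\pi t_i+\frac{u_i}{g_i}-1-\log\frac{u_i}{g_i}\Big]\nonumber\\
&+\frac{\beta^2}2\big[\xi\cdot S\xi-(g-u)\cdot S(g-u)\big]+o(N).\label{action}
\end{align}

\subsection*{Reduction to independent sites}

Let $\mathcal Q$ be the probability measure proportional to $e^\Gamma Z_\sigma\,dh$, and let $\Ent$ denote differential entropy. The logarithm of the integral in \eqref{up} equals $\Ent(\mathcal Q)$ plus the $\mathcal Q$-average of $\Gamma+\log Z_\sigma$. We decorrelate the sites by the pinning argument \cite{pin}.

Fix a large $\Lambda$ and a small $\delta$, and write $[x]_\Lambda$ for $x$ clipped to $[-\Lambda,\Lambda]$. Label each site by the cell of a grid of mesh $\delta$ that contains the pair
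\[
\big(m_i,\ [h_i/\sigma_i^2]_{\Lambda(1+\beta^2/\eps^2)}\big).
\]
The number $k$ of labels does not depend on $N$, $z$ or $\sigma$. Reveal each label independently with probability $s$.

Sum over $i$ the entropy of label $i$ given the other revealed labels. This sum lies between $0$ and $N\log k$. Minus its derivative in $s$ is the sum, over pairs $i\ne j$, of the mutual information of labels $i$ and $j$ given the other revealed labels. For some $s\le\delta/\log k$, the latter sum is therefore at most $N(\log k)^2/\delta$.

Let $\mu_i$ be the law of $h_i$ given the revealed labels, and $E_i$ its expectation. On average, $\Ent(\mathcal Q)\le\sum\Ent(\mu_i)+\delta N$. The matrices $S$ and $S^2$ have entries at most $1/z$ and row sums one. By Pinsker's inequality, the total variation distances between the joint and the product laws of two labels, summed with the weights $S$ or $S^2$, are $o(N)$ on average.

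The functions $u_i$ and $v_i$ chosen below are bounded and Lipschitz in the labelled pair. In the average of \eqref{action} we may therefore replace $\xi$ and $g-u$ by their conditional means $\bar\xi$ and $\bar\gamma$, and $t_i$ by
\[
\bar t_i=\beta^2(Sp)_i+\sigma_i^2,\qquad p_i=E_im^2 .
\]
The error is $C_\Lambda\delta N+o(N)$.

\subsection*{The choice of $u$ and $v$}

At a given site we drop the index and write $t$ for $\bar t_i$. Put
\[
\psi=[h/t]_\Lambda,\qquad \vartheta=h\psi-t\psi^2/2,\qquad e=E[m\psi-g],\qquad p'=p+\eps^2/\beta^2 .
\]
\begin{itemize}
\item If $e\ge0$, take $u=g$ and $v=\psi-\alpha'm$, with $\alpha'=e/(p+p')$. Then $\bar\xi=\alpha'p'$ and $\bar\gamma=0$.
\item If $e<0$, take $u=g/(1+Bg)$ and $v=\psi+Bm/t$. Here $B$ is the largest number in $[0,\Lambda]$ with $E[mv]\le Eu$. Then $0\le-\bar\xi-\bar\gamma\le1/\Lambda$ and $-1\le\bar\xi\le0$.
\end{itemize}
The second choice is a local form of the supersymmetric one: it makes the two quadratic forms in \eqref{action} cancel. The terms that join sites of different kinds are non-positive. For the sites of the first kind we use $2\alpha_i'\alpha_j'\le\alpha_i'^2+\alpha_j'^2$ and $\beta^2(Sp')_i\le\bar t_i$. Altogether,
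\[
\frac{\beta^2}2\big[\bar\xi\cdot S\bar\xi-\bar\gamma\cdot S\bar\gamma\big]\le\frac12\sum_{e_i\ge0}\bar t_i\,\alpha_i'^2p_i'+\frac{\beta^2N}\Lambda .
\]
The bound is now a sum over sites. We show that each site contributes at most $\Ent(\mu)-\frac12\log2\pi t+Ef$, for a suitable $f$.

If $e\ge0$, put $\alpha=e/2p\ge\alpha'$. Since $m(h-t\psi)\ge0$,
\begin{align*}
E[-vh+\tfrac12tv^2]+\tfrac12t\alpha'^2p'&=-E\vartheta+\alpha'E[m(h-t\psi)]+\frac{te^2}{2(p+p')}\le Ef,\\
f&=-\vartheta+\alpha(hm-tg)-\alpha^2tm^2 .
\end{align*}
Here $\alpha\le\frac12\sup(\psi/m)\le2\Lambda/3$ for large $\Lambda$.

If $e<0$, use $u/g-1=-Bu$ and $Eu\ge E[mv]$. They give the bound with
\[
f=-\vartheta-Bm\psi-B^2m^2/2t+\log(1+Bg).
\]

For $0\le\lambda\le1/4$, the Gibbs inequality bounds the contribution of the site by
\[
\log\int\frac{dh}{\sqrt{2\pi t}}\,e^{f+\lambda m^2}-\lambda p .
\]
The range $|h|\le\Lambda t$ contributes at most $e^{K(t,\lambda)}$ to the integral. In the first case this is the definition of $K$. In the second, the change of variable $x=h+Bm$ gives the bound $e^{L(t,0,\lambda)}$, because $|h|\le|x|$.

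For $|h|=\Lambda t+x$ with $x>0$, in both cases
\[
f\le-\Lambda^2t/4-\Lambda x/3+\log(1+\Lambda).
\]
This range is negligible as $\Lambda\to\infty$, uniformly in $t\ge\eps^2$. Since $K\ge0$, the site contributes at most $\Psi(p,t)+o_\Lambda(1)$.

Lemma \ref{convex} and Jensen's inequality now give
\[
\sum_i\Psi(p_i,\bar t_i)\le N\Sigma+\sum_i\Big[\varphi\big((Sp)_i+\sigma_i^2/\beta^2\big)-\varphi(p_i)\Big]\le N\Sigma+\sum_i\frac{\sigma_i^2}{4\beta^2}.
\]
The average of the exponential over $\sigma$ is at most $\exp N(\Sigma+C(\beta)\eps^2)$. Let $z\to\infty$, then $\delta\to0$, and then $\Lambda\to\infty$ and $\eta\to0$. This proves the upper bound.

\section{The lower bound}

Since $F(h)-h$ is bounded, Brouwer's theorem gives $\cN\ge1$. This settles $\beta\le1$.

For $\beta>1$ take $q$, $t$, $\lambda$, $\alpha$ and $\mu$ from Lemma \ref{diagonal}. Let $\mu'$ be $\mu$ conditioned on $1/\Lambda\le|h|\le\Lambda$, and let $E'$ be its expectation. For large $\Lambda$ we have $\beta^2E'g^2<1$.

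Draw the $h_i$ independently from $\mu'$. For a bounded function $f$, the local averages $(Sf)_i$ and the global average all have variance $O(1/z)$. So there is a set $\cT$ of volume at least $\exp(N\Ent(\mu')-o(N))$ on which the averages used below equal their means up to $o(1)$. For local averages this is meant in mean square over the sites.

\subsection*{The exponent}

Put $x=1-u/g$. We have $-x-\log(1-x)\ge x^2/2$ and $gx\cdot S(gx)\le\sum x_i^2(Sg^2)_i$. Hence, on $\cT$,
\[
\Gamma\ge\frac{\beta^2}2g\cdot Sg-\frac12\sum_i\big(\beta^2(Sg^2)_i-1\big)_+=\frac{N\beta^2}2(E'g)^2-o(N).
\]

Let $\cC_0=\cC-\diag(\sigma_i^2)\ge0$. For every $v$,
\[
y\cdot\cC^{-1}y\le v\cdot\cC_0v+\|y-\cC_0v\|^2/\eps^2 .
\]
Take $v=h/t-\alpha m$. By \eqref{ward}, $E[mv]=1-q+\alpha q$. On $\cT$ both $y$ and $\cC_0v$ are therefore close to $h+\beta^2(1-q)m$, so that $\|y-\cC_0v\|^2\le o_\Lambda(1)N+o(N)$. We also use $\det\cC\le\prod t_i$ and Jensen's inequality in $\sigma$. Up to errors $o_\Lambda(1)+o(1)$,
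\begin{align}
\frac1N\log\int_\cT e^\Gamma Z\,dh\ge{}&\Ent(\mu)-\tfrac12\log2\pi(t+2\eps^2)-\tfrac12tEv^2\nonumber\\
&-\tfrac12\beta^2(1-q+\alpha q)^2+\tfrac12\beta^2(1-q)^2\nonumber\\
={}&K(t,\lambda)-\lambda q-\tfrac12\log(1+2\eps^2/t)\ \ge\ \Sigma-\eps^2/t .\label{low}
\end{align}
The same estimates give $Z(h)\ge e^{-CN}$ on $\cT$.

\subsection*{The small eigenvalues}

It remains to pass from the regularized determinant to the true one. This needs care, because the Hessian is expected to have soft modes \cite{ABM} and the couplings may be discrete. We deform $h$ into the complex plane.

For $\operatorname{Re}B\ge0$ put $u=g/(1+Bg)$ and $m_B=\operatorname{sign}(m)\sqrt{1-u}$. For real $B$ let $h_B=\operatorname{artanh}m_B$. Then $\det F'(h_B)=\det A_B\prod(u_i/g_i)$, where
\begin{align*}
A_B&=A+\zeta(B)G+\cE_B,\qquad \zeta(B)=B+\beta^2E'(u-g),\\
\cE_B&=\beta^2\diag\big(g\,[S(u-g)-E'(u-g)]\big)-2\beta^2G^{1/2}M_BSM_BG^{1/2}.
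\end{align*}
These expressions are holomorphic in $B$, and the operator norm of $\cE_B$ is at most $8\beta^2$. For real $B$ we have $0\le\zeta\le B$. For $\Imm B\ge0$,
\[
\Imm\zeta=(1-\beta^2E'|u|^2)\Imm B\ge(1-\beta^2E'g^2)\Imm B .
\]
Choose $B_0=\frac12+iH$ with $H$ so large that $\Imm\zeta(B_0)\,G\ge8\beta^2+1$. Let $\omega$ be the harmonic measure, seen from $B_0$, of the rectangle $[0,1]+i[0,H+1]$. We include in the definition of $\cT$ the condition
\[
\|\cE_{B_0}\|_{\rm F}^2+\int\|\cE_B\|_{\rm F}^2\,d\omega=o(N).
\]

The function
\[
\Theta(B)=\log|\det A_B|-\log|\det(A+\zeta(B)G+i\eta)|
\]
is subharmonic on the closed rectangle, since the second determinant does not vanish there. By \eqref{pert}, $\int\Theta_+\,d\omega=o(N)$. At $B_0$, every matrix on the segment joining the two matrices has all its singular values at least one. So $\Theta(B_0)\ge-\eta N-o(N)$. The inequality $\Theta(B_0)\le\int\Theta\,d\omega$ then gives
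\[
\int\Theta_-\,d\omega\le\eta N+o(N)
\]
for \emph{every} realization of the couplings.

Let $\omega_\delta$ be $\omega$ conditioned on the real segment $[0,\delta]$, and take $\eta=\delta\,\omega([0,\delta])$. Then $\int\Theta\,d\omega_\delta\ge-\delta N-o(N)$. Fix any $C'$. For small $\delta$ and large $z$, outside an event of probability $e^{-C'N}$,
\begin{gather*}
\int\log|\det(A+\zeta(B)G+i\eta)|\,d\omega_\delta\ge\Gamma(h)-\delta N,\\
\int\|J(m_B-m)\|_1\,d\omega_\delta\le\sqrt\delta\,N .
\end{gather*}
The first bound follows from Lemma \ref{det} with $\tau$ large and negative. The second follows from \eqref{tail}, because $|m_B-m|\le C_\Lambda\delta$. Jensen's inequality handles the average over $B$ in both.

Since $\log\rho$ is Lipschitz in each coordinate, outside the exceptional event
\[
\int\log\big[\rho(F(h_B))\,|\det F'(h_B)|\big]\,d\omega_\delta\ge\log\rho(F(h))+\Gamma(h)-C_\Lambda\sqrt\delta\,N .
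\]
As $\rho\le C^N$, for large $C'$ the exceptional event carries less than half of $Z(h)$.

The map $h\mapsto h_B$ is injective on $\cT$, with Jacobian at least $e^{-C_\Lambda\delta N}$. Make this change of variables in \eqref{KR}, average over $\omega_\delta$, and apply Jensen's inequality:
\[
\EE\,\cN\ge\tfrac12e^{-C_\Lambda\sqrt\delta N}\int_\cT e^\Gamma Z\,dh .
\]
Use \eqref{low}, and let $z\to\infty$, then $\delta\to0$, then $\Lambda\to\infty$. This completes the proof of the theorem. \qed

\section{Conclusions and open problems}

At large connectivity the annealed complexity does not depend on the geometry or on the law of the couplings. It is given by the non-supersymmetric solution of Bray and Moore, which has $\Delta>0$ and satisfies Plefka's condition strictly. It becomes positive exactly at $\beta=1$.

The following questions are not settled here.
\begin{itemize}
\item The field is removed after the limit $z\to\infty$. We have not treated the count in exactly zero field, where degenerate solutions would need a separate argument.
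\item The average is annealed. By Markov's inequality the theorem bounds the typical number of solutions from above. A matching lower bound for $\beta>1$ would require further work.
\item We count solutions of the TAP equations. In finite dimension they need not correspond to long-lived states, and their relation to the dynamics is open.
\item The count at fixed free energy, and the corrections in $1/z$, remain to be computed.
\end{itemize}

\end{document}
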